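\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,array,hyperref}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\F{{\mathbb F}}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{A five-variable counterexample to the Separation conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $f:\R^n\to\R$ is a continuous semialgebraic function made of two polynomial pieces, the Separation conjecture predicts that $f$ is a maximum of minima of finitely many polynomials. This is the first case of the Pierce--Birkhoff conjecture, whose general form was recently refuted by Lai, Lim and Ren. We disprove the Separation conjecture for every $n\ge5$. Namely, we construct a polynomial $g$ in five variables and a continuous function with pieces $0$ and $g$ that has no such representation. We then use a slice of this function to show that (i) the Separation conjecture fails for the four-dimensional regular ring $\Q[x_1,\dots,x_4]$, and (ii) a function with rational polynomial pieces can be a maximum of minima of real polynomials without being a maximum of minima of rational ones. The obstruction comes from a curve on a K3 surface whose nodes form a single Galois orbit.
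\end{abstract}

\tableofcontents

\section{Introduction and overview}

Taking maxima and minima of finitely many polynomials always produces a continuous piecewise polynomial function. The converse question goes back to the work of Birkhoff and Pierce \cite{BP} and of Henriksen and Isbell \cite{HI} on lattice-ordered rings.

\paragraph{Piecewise polynomials and max-min representations.}
Let $K$ be $\Q$ or $\R$, and let $x=(x_1,\dots,x_n)$. A function $f:\R^n\to\R$ is \emph{piecewise polynomial over $K$} if $\R^n$ is covered by finitely many closed semialgebraic sets defined over $K$, on each of which $f$ agrees with an element of $K[x]$. These polynomials are the \emph{pieces} of $f$, and such an $f$ is continuous. A \emph{max-min representation of $f$ over $K$} is an identity
\begin{equation}\label{eq:maxmin}
f=\max_{i}\,\min_{j}\,h_{ij}\quad\text{on }\R^n\,,
\end{equation}
with finitely many $h_{ij}\in K[x]$. The Pierce--Birkhoff conjecture asserts that every piecewise polynomial function has such a representation.

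For $n\le2$ this was proved by Mah\'e \cite{Mahe} over $\R$, and by Delzell \cite{Delzell} over ordered fields, in particular over $\Q$. Lai, Lim and Ren \cite{LLR} recently refuted the conjecture. They describe a counterexample with $n=30$, built from $40$ quadratic forms, and report computer-verified ones down to $n=5$.

\paragraph{Functions with two pieces.}
Madden \cite{Madden} reformulated the problem on the real spectrum $\Sper A$ of a ring $A$. The \emph{separating ideal} $\langle\alpha,\beta\rangle$ of $\alpha,\beta\in\Sper A$ is generated by all $h\in A$ with $h(\alpha)\ge0\ge h(\beta)$. The following statement is \cite[Conjecture 3]{LMSS} when $A=\R[x]$, and it makes sense for every regular ring $A$.

\begin{conjecture}[Separation conjecture]\label{conj:sep}
Let $g\in A$ and $\alpha,\beta\in\Sper A$ satisfy $g\notin\langle\alpha,\beta\rangle$. Then $\alpha$ and $\beta$ lie in the same connected component of $\Sper A\setminus\{g=0\}$.
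\end{conjecture}

By \cite[Proposition 1.5]{LMSS}, Conjecture \ref{conj:sep} for $\R[x]$ is equivalent to the Pierce--Birkhoff conjecture for functions with \emph{two} pieces. Lucas, Schaub and Spivakovsky proved it when $\langle\alpha,\beta\rangle$ has height at most two \cite{LSS}, and for pairs in so-called good position \cite{LSS2}. The two-piece case is not discussed in \cite{LLR}, and we know of no counterexample to it in the literature. Table \ref{tab:status} compares the earlier results with ours.

\begin{table}[ht]
\caption{\small Existence of max-min representations.}
\label{tab:status}
\small
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Reference & Field & Variables & Pieces & Always exists\\
\hline
Mah\'e \cite{Mahe} & $\R$ & $n\le2$ & unrestricted & yes\\
\hline
Delzell \cite{Delzell} & $\Q$ & $n\le2$ & unrestricted & yes\\
\hline
Lai--Lim--Ren \cite{LLR} & $\R$ & $n\ge5$ & unrestricted & no\\
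\hline
Theorem \ref{theo:five} & $\R$ & $n\ge5$ & two & no\\
\hline
Theorem \ref{theo:four} & $\Q$ & $n\ge4$ & two & no\\
\hline
\end{tabular}
\end{center}
\end{table}

\paragraph{Why two pieces are restrictive.}
For a form $g$ of degree $d$, the obstruction to \eqref{eq:maxmin} is that forms of degree at most $d$ may be unable to distinguish two regions where $g>0$. With many pieces one can confine these regions by further inequalities of degree $d$. With two pieces, $g$ alone has to do this. One can impose an equation $a=0$ by subtracting $a^2$, but the degree of $a$ then has to be at most $d/2$. The task is thus to hide the geometry of a curve of high degree on a surface of low degree.

\paragraph{Contribution.}
We obtain two results:
\begin{itemize}
\item Theorem \ref{theo:five} gives a two-piece function on $\R^5$ without a max-min representation. Hence the Separation conjecture is false for $\R[x]$ whenever $n\ge5$.
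\item Theorem \ref{theo:four} gives a two-piece function on $\R^4$, defined over $\Q$, that has a max-min representation over $\R$ but none over $\Q$. The same example refutes the Separation conjecture for a regular ring of dimension four (Corollary \ref{coro:sep}).
\end{itemize}
The construction has three steps:
\begin{itemize}
\item We realize the quotient of the square of an elliptic curve by an automorphism of order four as a surface $a=0$ of weighted degree $10$. For each prime $\ell\equiv1\pmod4$, two elliptic subgroups give a curve $b=0$ of weighted degree $\ell$ on this surface. The ingredients are classical. Pairs of elliptic subgroups meeting in their $\ell$-torsion are studied by Frey and Kani \cite{FK}, and rational curves on Kummer surfaces are obtained from elliptic curves by Mori and Mukai \cite{MM}. The function \eqref{eq:sigma} below is a product of two of Stange's net functions \cite{Stange}.
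\item We show that, on the surface, $b$ is the only form of degree at most $\ell$ through all the nodes of this curve, up to a scalar. The theorems of Serre \cite{Serre} and Igusa \cite{Igusa} imply that a form defined over the ground field that passes through one node passes through all of them.
\item We isolate one region adjacent to a real node by means of a single polynomial, and exclude \eqref{eq:maxmin} by scaling towards the origin. This last argument is a weighted version of the one in \cite{LLR}.
\end{itemize}

\section{Main results}

We use five variables $t,e,p,q,w$, with respective weights $0,1,2,2,5$. A \emph{form of degree $m$} is a polynomial that is homogeneous of degree $m$ for these weights. Let $D\in\Z[t,p,q]$ be defined by
\[
D(t,x_1+x_2,x_1x_2)=(x_1-x_2)^2\,(x_1^3+x_1+t)\,(x_2^3+x_2+t)\,.
\]
It has total degree $5$ in $(p,q)$, so that
\[
a:=w^2-e^{10}D(t,p/e^2,q/e^2)
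\]
is a form of degree $10$.

\begin{theorem}\label{theo:five}
Let $\ell$ be a sufficiently large prime with $\ell\equiv1\pmod4$. There exist a form $b\in\Z[t,e,p,q,w]$ of degree $\ell$, an integer $M>0$ and an open semialgebraic set $U\subset\R^5$ defined over $\Q$ with the following property. Let
\begin{equation}\label{eq:g}
g_0:=b-M\,(a^2+e^{\ell+1})\,,\qquad g:=t(2-t)\,g_0\,,
\end{equation}
and
\begin{equation}\label{eq:f}
f:=\begin{cases}\max\{g,0\}&\text{on }U\,,\\ 0&\text{on }\R^5\setminus U\,.\end{cases}
\end{equation}
Then $f$ is piecewise polynomial over $\Q$ with the two pieces $0$ and $g$, and $f$ has no max-min representation over $\R$.
\end{theorem}

Theorem \ref{theo:five} is proved in Section \ref{proof:five}. Our second result concerns the slices $f_t:=f(t,\cdot):\R^4\to\R$.

\begin{theorem}\label{theo:four}
The function $f$ in Theorem \ref{theo:five} can be chosen so that, in addition:
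\begin{enumerate}
\item[(i)] for every $t\in\R$, the slice $f_t$ has a max-min representation over $\R$;
\item[(ii)] the slice $f_1$, which is piecewise polynomial over $\Q$ with two pieces, has no max-min representation over $\Q$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{proof:four}. In particular, the existence of a max-min representation does not descend from $\R$ to $\Q$. In terms of separating ideals we obtain:

\begin{corollary}\label{coro:sep}
Conjecture \ref{conj:sep} is false for $\R[x_1,\dots,x_n]$ when $n\ge5$, and for $\Q[x_1,\dots,x_4]$.
\end{corollary}

See Section \ref{proof:sep} for the proof. The next example shows what the construction has to prevent.

\begin{example}\label{ex:quadrant}
Let $f$ be equal to $x_1x_2$ on the positive quadrant of $\R^2$, and to $0$ elsewhere. Then
\[
f=\max\{0,\min\{x_1x_2,\ x_1(1+x_2^2)\}\}\,.
\]
The formula relies on the polynomial $x_1$, which passes through the node of $\{x_1x_2=0\}$ and distinguishes the two quadrants where $x_1x_2>0$. On the surface $a=0$, the form $b$ looks like $x_1x_2$ near a node. Over the ground field $\Q$ or $\R(t)$, however, no form of degree at most $\ell$ can play the role of $x_1$.
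\end{example}

\section{Preliminary material}

Let $E$ be the elliptic curve $y^2=x^3+x+t$, with origin $O$. Here $t$ is either a real number or an indeterminate, and the ground field is one of $\Q$, $\R$, $\Q(t)$, $\R(t)$. The algebraic closure of each of these fields embeds into $\C$ as an abstract field. Statements over the algebraic closure may therefore be proved over $\C$, where $E=\C/\Lambda$ for a lattice $\Lambda$.

Let $X:=E\times E$, with coordinates $(x_1,y_1,x_2,y_2)$, and let
\[
\Theta:=\{O\}\times E+E\times\{O\}\,.
\]
Denote by $L_m$ the space of rational functions $h$ on $X$ with $\dv h\ge-m\Theta$, together with $0$. It is the tensor square of the span of the functions $x^i$ with $2i\le m$ and $x^iy$ with $2i+3\le m$. The automorphism $\iota(P_1,P_2):=(-P_2,P_1)$ of $X$ preserves $\Theta$ and fixes the functions
\[
\bar p:=x_1+x_2\,,\qquad \bar q:=x_1x_2\,,\qquad \bar w:=y_1y_2(x_1-x_2)\,.
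\]
With a form $h$ we associate the function $\bar h:=h(t,1,\bar p,\bar q,\bar w)$ on $X$. Note that $\bar a=0$.

\begin{lemma}\label{lem:invariants}
If $h$ is a form of degree $m$, then $\bar h\in L_m$. The $\iota$-invariant subspace of $L_m$ has the basis
\[
\{\bar p^{\,i}\bar q^{\,j}:\,2(i+j)\le m\}\ \cup\ \{\bar w\,\bar p^{\,i}\bar q^{\,j}:\,2(i+j)+5\le m\}\,.
\]
\end{lemma}
\begin{proof}
The first claim holds because $1\in L_1$, $\bar p,\bar q\in L_2$ and $\bar w\in L_5$. An element of $L_m$ that is invariant under $\iota^2=-1$ can be written uniquely as $S_0(x_1,x_2)+y_1y_2S_1(x_1,x_2)$, where the polynomials $S_0$ and $S_1$ have degrees at most $m/2$ and $(m-3)/2$, respectively, in each variable. It is $\iota$-invariant if and only if $S_0$ is symmetric and $S_1$ is antisymmetric. Divide $S_1$ by $x_1-x_2$. The claim follows, since the symmetric polynomials of degree at most $d$ in each variable are the polynomials of total degree at most $d$ in $\bar p,\bar q$.
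\end{proof}

Let $\ell\equiv1\pmod4$ be a prime, and write $\ell=r^2+s^2$ with positive integers $r,s$. They are coprime and exactly one of them is odd. Define
\[
\Phi:=\{(P_1,P_2):\,rP_1-sP_2=O\}\,,\qquad \Psi:=\{(P_1,P_2):\,sP_1+rP_2=O\}\,.
\]
These curves are isomorphic to $E$, through $P\mapsto(sP,rP)$ and $P\mapsto(rP,-sP)$. They meet transversally, and the two equations together imply $\ell P_1=\ell P_2=O$. Hence
\begin{equation}\label{eq:Z}
Z:=\Phi\cap\Psi=\{(P,\mu P):\,P\in E[\ell]\}\,,\quad\text{where }s\mu\equiv r\pmod\ell\,.
\end{equation}
The set $Z^*:=Z\setminus\{(O,O)\}$ is disjoint from $\Theta$.

\begin{lemma}\label{lem:b}
There exist forms $b_0,b_1\in\Z[t,e,p,q]$, of degrees $\ell$ and $\ell-5$, such that $b:=b_0+wb_1$ satisfies
\begin{equation}\label{eq:div}
\dv\bar b=\Phi+\Psi-\ell\,\Theta\,,
\end{equation}
both when $t$ is an indeterminate and for every $t\in\R$.
\end{lemma}
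\begin{proof}
We first work over $\C$. Let $\sigma$ be the Weierstrass sigma function of $\Lambda$. It is odd, and its zeros are the points of $\Lambda$, all simple. For $\lambda\in\Lambda$,
\[
\sigma(z+\lambda)=\chi(\lambda)\,\sigma(z)\exp\big(\kappa(\lambda)(z+\lambda/2)\big)\,,
\]
where $\kappa$ is additive, and $\chi$ equals $1$ on $2\Lambda$ and $-1$ elsewhere. Consider
\begin{equation}\label{eq:sigma}
F(z_1,z_2):=\frac{\sigma(rz_1-sz_2)\,\sigma(sz_1+rz_2)}{\sigma(z_1)^\ell\,\sigma(z_2)^\ell}\,.
\end{equation}
One has $\chi(r\lambda)\chi(s\lambda)=\chi(\lambda)=\chi(\lambda)^\ell$. Thus replacing $z_i$ by $z_i+\lambda$ multiplies both the numerator and the denominator by $\chi(\lambda)\exp(\ell\kappa(\lambda)(z_i+\lambda/2))$. So $F$ is a rational function on $X$ with divisor $\Phi+\Psi-\ell\Theta$. Under $\iota$ the numerator and the denominator both change sign, so $F$ is $\iota$-invariant. If $h\in L_\ell$ vanishes along $\Phi$ and $\Psi$, then $h/F$ has no poles and is constant.

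Now let $t$ be an indeterminate. The subspace of $L_\ell$ of functions vanishing along $\Phi$ and $\Psi$ is defined over $\Q(t)$, and we have seen that it is a line of $\iota$-invariant functions. By Lemma \ref{lem:invariants} it is spanned by some $\bar b$, where $b=b_0+wb_1$ has coefficients in $\Q(t)$. After rescaling, these coefficients lie in $\Z[t]$ and have no common complex root.

For every $t\in\R$ the curve $E$ is smooth, as $4+27t^2\ne0$. The specialization of $\bar b$ lies in $L_\ell$, vanishes along $\Phi$ and $\Psi$, and is nonzero by the linear independence in Lemma \ref{lem:invariants}. It is therefore a nonzero multiple of the corresponding function $F$.
\end{proof}

The following rigidity property is the heart of the construction.

\begin{lemma}\label{lem:rigid}
Every $h\in L_\ell$ that vanishes on $Z^*$ is a constant multiple of $\bar b$.
\end{lemma}
\begin{proof}
We work over $\C$, and use the coordinates $v_1:=rz_1-sz_2$ and $v_2:=sz_1+rz_2$ on the universal cover $\C^2$ of $X$. The preimages of $\Phi$ and $\Psi$ are $\{v_1\in\Lambda\}$ and $\{v_2\in\Lambda\}$. By \eqref{eq:div}, the function $G:=h/\bar b$ has at most simple poles along $\Phi$ and $\Psi$, and no other poles.

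Let $\rho$ be the residue of $G$ along $\Phi$, that is, the restriction of $(v_1-\lambda)G$ to the line $v_1=\lambda$, for $\lambda\in\Lambda$. This definition is invariant under translation by $\Lambda^2$. So $\rho$ is a meromorphic function on $\Phi$, with at most simple poles on $Z$ and no others.

Near a point of $Z^*$, the function $h$ is holomorphic and vanishes at that point, while $\bar b$ equals $(v_1-\lambda)(v_2-\lambda')$ times a unit. Hence $\rho$ is holomorphic there. Thus $\rho$ has at most one simple pole on the elliptic curve $\Phi$, and so it is a constant $\rho_0$.

Fix $v_2\notin\Lambda$. Translating $(z_1,z_2)$ by $(r\lambda,-s\lambda)$ adds $\ell\lambda$ to $v_1$ and does not change $v_2$. Hence $v_1\mapsto G$ is an elliptic function for the lattice $\ell\Lambda$. Its only possible poles are the $\ell^2$ points of $\Lambda/\ell\Lambda$, each with residue $\rho_0$. The residue theorem gives $\rho_0=0$.

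So $G$ has no pole along $\Phi$. The same argument applies to $\Psi$, and therefore $G$ is constant.
\end{proof}

\begin{remark}
The quotient $X/\langle\iota\rangle$ is a singular K3 surface. The image of $\Phi\cup\Psi$ is a rational curve on it, and $Z^*$ gives $(\ell^2-1)/4$ nodes of this curve. Lemma \ref{lem:rigid} is an instance of the well-known rigidity of nodal rational curves on K3 surfaces. For $\ell=29$, for example, there are $210$ nodes and the basis in Lemma \ref{lem:invariants} has $120+91=211$ elements.
\end{remark}

We recall two theorems on the action of the absolute Galois group on the $\ell$-torsion of an elliptic curve.
\begin{itemize}
\item (Serre \cite{Serre}) For an elliptic curve over $\Q$ without complex multiplication, the image of this action is $\mathrm{GL}_2(\F_\ell)$ for all but finitely many primes $\ell$.
\item (Igusa \cite{Igusa}) For an elliptic curve over $\C(t)$ with nonconstant $j$-invariant, the image is $\mathrm{SL}_2(\F_\ell)$ for all but finitely many primes $\ell$.
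\end{itemize}

\begin{lemma}\label{lem:onepoint}
Let $\ell$ be sufficiently large. Let either $K=\Q$ and $t=1$, or $K=\R(t)$ with $t$ an indeterminate. Let $h\in K[e,p,q,w]$ be a form of degree $m\le\ell$. If $\bar h$ vanishes at one point of $Z^*$, then $\bar h=c\,\bar b$ for some $c\in K$.
\end{lemma}
\begin{proof}
The $j$-invariant of $E$ is $6912/(4+27t^2)$, which is nonconstant. Its value $6912/31$ at $t=1$ is not an algebraic integer, so this fibre has no complex multiplication. In both cases the absolute Galois group of $K$ therefore acts transitively on $E[\ell]\setminus\{O\}$, and hence on $Z^*$ by \eqref{eq:Z}. Since $\bar h$ is defined over $K$, it vanishes on all of $Z^*$. As $\bar h\in L_m\subset L_\ell$, Lemma \ref{lem:rigid} applies. The constant $c$ lies in $K$ because $\bar h$ and $\bar b$ are both defined over $K$.
\end{proof}

We now describe the real points. For $t\in\R$, the cubic $x^3+x+t$ has exactly one real root, so $E(\R)$ is a circle. Let $\wp$ be the Weierstrass function with invariants $g_2=-4$ and $g_3=-4t$, and let $\omega(t)>0$ be its smallest positive real period. Then
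\[
u\longmapsto\big(\wp(\omega(t)u),\ \tfrac12\wp'(\omega(t)u)\big)
\]
is a group isomorphism $\R/\Z\to E(\R)$, analytic in $(t,u)$ for $u\notin\Z$. For $0<u<1/2$ one has $y<0$, and $x$ decreases with nonzero derivative from $+\infty$ to the real root of the cubic. We use this parametrization on both factors of $X$, and restrict it to the triangle
\[
T:=\{(u_1,u_2):\,0<u_1<u_2<1/2\}\,.
\]
The map $\gamma_t:=(\bar p,\bar q)$ is a diffeomorphism from $T$ onto the open set of all $(x_1+x_2,x_1x_2)$ with $x_1>x_2$ and $x_2^3+x_2+t>0$. On $T$ one has $\bar w=\sqrt{D(t,\bar p,\bar q)}>0$.

Let $u^*:=(1/6,1/3)\in T$. Introduce the coordinates
\[
\xi:=ru_1-su_2-j\,,\qquad \eta:=su_1+ru_2-k\,,
\]
where $j,k\in\Z$ are chosen so that $|\xi|,|\eta|\le1/2$ at $u^*$. This change of coordinates is a similarity of ratio $\sqrt\ell$. From now on, points of $T$ are written in the coordinates $(\xi,\eta)$, and $\bar h(t,\xi,\eta)$ denotes the value of $\bar h$ at such a point. Let
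\[
S:=(0,1)^2\ \subset\ R:=[-1,2]^2\,.
\]
In the coordinates $u$, the square $R$ lies within distance $4/\sqrt\ell$ of $u^*$. We assume that $\ell\ge21$, and that $\ell$ is so large that $R\subset T$ and Lemma \ref{lem:onepoint} holds.

A point of $T$ lies on $\Phi$ if and only if $\xi\in\Z$, and on $\Psi$ if and only if $\eta\in\Z$. In particular $(\xi,\eta)=(0,0)$ is a real point of $Z^*$. By \eqref{eq:div}, the function $\bar b$ vanishes on $T$ exactly along these grid lines, and changes sign across each of them. Since $\bar b(t,\frac12,\frac12)$ is continuous in $t$ and never zero, we may replace $b$ by $-b$ to ensure that
\begin{equation}\label{eq:sign}
\sign\bar b(t,\xi,\eta)=\sign\big(\sin(\pi\xi)\sin(\pi\eta)\big)\quad\text{on }\R\times R\,.
\end{equation}

Next, define
\begin{equation}\label{eq:Gamma}
\Gamma(t,e,\xi,\eta,\nu):=\big(t,\ e,\ e^2\bar p,\ e^2\bar q,\ e^5(\bar w+\nu)\big)\,,
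\end{equation}
where $\bar p,\bar q,\bar w$ are evaluated at $(t,\xi,\eta)$. This is a homeomorphism from $\R\times(0,\infty)\times T\times\R$ onto an open subset of $\R^5$. Choose $C>0$ and $\delta\in(0,1]$ such that
\[
|\bar b|\le C\,,\qquad|\bar b_1|\le C\,,\qquad\bar w\ge\delta\qquad\text{on }[0,2]\times R\,.
\]
Fix an integer $M\ge8C/\delta^4$, and define $g_0$ and $g$ by \eqref{eq:g}.

\begin{lemma}\label{lem:estimate}
Let $t\in[0,2]$, $0<e\le1$, $(\xi,\eta)\in R$ and $\bar w+\nu\ge0$. At the point \eqref{eq:Gamma} one has
\begin{equation}\label{eq:estimate}
g_0\le e^\ell\Big(\bar b-\frac M2\,(\delta^2\nu^2+e)\Big)\,.
\end{equation}
In particular $g_0\le0$ if $\bar b\le0$, or if $e=1$, or if $|\nu|\ge\delta/2$.
\end{lemma}
\begin{proof}
At this point $b=e^\ell(\bar b+\nu\bar b_1)$ and $a=e^{10}\nu(2\bar w+\nu)$, so $|a|\ge\delta e^{10}|\nu|$. As $e\le1$ and $\ell\ge21$, we obtain the two bounds
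\[
a^2+e^{\ell+1}\ \ge\ 2\delta|\nu|\,e^{(\ell+21)/2}\ \ge\ 2\delta|\nu|\,e^\ell\,,\qquad
a^2+e^{\ell+1}\ \ge\ e^\ell(\delta^2\nu^2+e)\,.
\]
Averaging them gives
\[
g_0\le e^\ell\Big(\bar b+C|\nu|-M\delta|\nu|-\frac M2(\delta^2\nu^2+e)\Big)\,,
\]
and \eqref{eq:estimate} follows from $M\delta\ge C$. The last assertion follows from $\bar b\le C$, $M/2\ge C$ and $M\delta^4/8\ge C$.
\end{proof}

Finally, let
\[
U:=\{\Gamma(t,e,\xi,\eta,\nu):\ 0<t<2\,,\ 0<e<1\,,\ (\xi,\eta)\in S\,,\ \bar w+\nu>0\}\,,
\]
and define $f$ by \eqref{eq:f}.

\begin{lemma}\label{lem:continuous}
The set $U$ is open, semialgebraic and defined over $\Q$. The function $f$ is piecewise polynomial over $\Q$, with pieces $0$ and $g$.
\end{lemma}
\begin{proof}
The set $U$ is open because $\Gamma$ is an open embedding. Write $p':=p/e^2$ and $q':=q/e^2$. Consider the subset of $\R^5$ given by $0<t<2$, $0<e<1$, $w>0$, $(p',q')\in\gamma_t(T)$ and
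\[
b\big(t,1,p',q',\sqrt{D(t,p',q')}\big)\ne0\,.
\]
By the description of $\gamma_t(T)$ above, this set is semialgebraic and defined over $\Q$. The last condition means that $\xi,\eta\notin\Z$, so $U$ is one of its connected components. Such components are semialgebraic over the real algebraic numbers \cite[Chapters 2 and 5]{BCR}. They are then defined over $\Q$ by quantifier elimination, since each real algebraic number is.

We claim that $g\le0$ on the boundary of $U$. At a boundary point with $e=0$ one has $p=q=0$, so $b_0=b_1=0$ and $g_0=-Mw^4\le0$. A boundary point with $e>0$ has the form \eqref{eq:Gamma}, satisfies the hypotheses of Lemma \ref{lem:estimate}, and is of one of the following types:
\begin{itemize}
\item $t\in\{0,2\}$, in which case $g=0$;
\item $e=1$;
\item $(\xi,\eta)\in\partial S$, in which case $\bar b=0$;
\item $\bar w+\nu=0$, in which case $|\nu|\ge\delta$.
\end{itemize}
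In the last three cases $g\le0$ by Lemma \ref{lem:estimate}. This proves the claim, and so $f$ is continuous. The sets $\{f=0\}$ and $\{f=g\}$ are therefore closed. They are semialgebraic over $\Q$ and cover $\R^5$.
\end{proof}

The last lemma is the obstruction used in both theorems. Fix $t\in(0,2)$, and let $h\in\R[e,p,q,w]$ have homogeneous components $h_m$. We call $h$ \emph{neutral at $t$} if, for every $m\le\ell$,
\begin{equation}\label{eq:neutral}
\bar h_m(t,0,0)\ne0\qquad\text{or}\qquad\bar h_m(t,\cdot,\cdot)\in\R\,\bar b(t,\cdot,\cdot)\,.
\end{equation}

\begin{lemma}\label{lem:obstruction}
For $t\in(0,2)$, the slice $f_t$ has no representation \eqref{eq:maxmin} in which every $h_{ij}$ is neutral at $t$.
\end{lemma}
\begin{proof}
Suppose that it has one. For $\varepsilon,e\in(0,1)$, define two points $z^+,z^-\in\R^4$ by
\begin{equation}\label{eq:points}
(t,z^\pm):=\Gamma(t,e,\pm\varepsilon,\pm\varepsilon,0)\,.
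\end{equation}
For every polynomial $h$,
\begin{equation}\label{eq:expansion}
h(z^\pm)=\sum_me^m\,\bar h_m(t,\pm\varepsilon,\pm\varepsilon)\,.
\end{equation}
By \eqref{eq:sign}, $\bar b$ is positive at both $(\varepsilon,\varepsilon)$ and $(-\varepsilon,-\varepsilon)$. By \eqref{eq:neutral} and continuity, we can therefore fix $\varepsilon$ so small that the following holds for each $h=h_{ij}$ and each $m\le\ell$: the two numbers $\bar h_m(t,\pm\varepsilon,\pm\varepsilon)$ are both zero, both positive or both negative.

One has $(t,z^+)\in U$, and $(t,z^-)\notin U$ because $\Gamma$ is injective. Moreover $a$ vanishes at both points. Hence, for small $e$,
\[
f_t(z^+)=t(2-t)\,e^\ell\big(\bar b(t,\varepsilon,\varepsilon)-Me\big)>0\,,\qquad f_t(z^-)=0\,.
\]
Choose an index $i$ attaining the maximum in \eqref{eq:maxmin} at $z^+$, and then an index $j$ attaining $\min_jh_{ij}(z^-)$. The polynomial $h=h_{ij}$ satisfies
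\begin{equation}\label{eq:twopoint}
h(z^+)\ge f_t(z^+)>0\,,\qquad h(z^-)\le f_t(z^-)=0\,.
\end{equation}
There are finitely many $h_{ij}$, so one of them satisfies \eqref{eq:twopoint} along a sequence $e\to0$.

If all terms with $m\le\ell$ in \eqref{eq:expansion} vanish for this $h$, then $h(z^+)=O(e^{\ell+1})$, which contradicts the first inequality in \eqref{eq:twopoint}. Otherwise the first nonzero term shows that $h(z^+)$ and $h(z^-)$ are both positive or both negative for small $e$. This contradicts \eqref{eq:twopoint} as well.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{theo:five}}\label{proof:five}
\begin{proof}
Take $b$, $M$ and $U$ as in the previous section. In view of Lemma \ref{lem:continuous}, it remains to exclude a representation \eqref{eq:maxmin} of $f$ with $h_{ij}\in\R[t,e,p,q,w]$. Assume that one exists.

The point $(\xi,\eta)=(0,0)$ belongs to $Z^*$ for every real $t$. Its coordinates $x_1,y_1,x_2,y_2$ are analytic functions of $t$. They are algebraic over $\R(t)$, being coordinates of $\ell$-torsion points. So they define a point of $Z^*$ over an algebraic extension of $\R(t)$.

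Let $h_m$ be a homogeneous component of degree $m\le\ell$ of some $h_{ij}$. There are two cases.
\begin{itemize}
\item The analytic function $t\mapsto\bar h_m(t,0,0)$ is not identically zero. Then it has finitely many zeros in $[0,2]$.
\item This function is identically zero. Then Lemma \ref{lem:onepoint} with $K=\R(t)$ gives $\bar h_m=c\,\bar b$ with $c\in\R(t)$. This identity specializes at every real $t$ that is not a pole of $c$.
\end{itemize}
In both cases \eqref{eq:neutral} holds for all but finitely many $t\in(0,2)$. Hence there exists $t\in(0,2)$ at which all the polynomials $h_{ij}(t,\cdot)$ are neutral. They give a representation of $f_t$, in contradiction with Lemma \ref{lem:obstruction}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:four}}\label{proof:four}
\begin{proof}
By Lemma \ref{lem:onepoint} with $K=\Q$, every polynomial in $\Q[e,p,q,w]$ is neutral at $t=1$. So (ii) follows from Lemma \ref{lem:obstruction}.

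We now prove (i). If $t\notin(0,2)$ then $f_t=0$, so let $t\in(0,2)$.

\noindent(I) We first enclose $\gamma_t(S)$ in a convex polygon. For each corner $c=(c_1,c_2)\in\{0,1\}^2$ of $S$, let $l_c$ be the real affine function on $\R^2$ such that $l_c\circ\gamma_t$ vanishes at $c$ and has gradient
\[
n_c:=(1-2c_1,\ 1-2c_2)
\]
at $c$, in the coordinates $(\xi,\eta)$. In the coordinates $u$, the square $R$ shrinks to $u^*$ as $\ell\to\infty$, while $\gamma_t$ does not depend on $\ell$. The two coordinate systems differ by a similarity. Therefore $d\gamma_t(c)^{-1}d\gamma_t(z)$ tends to the identity as $\ell\to\infty$, uniformly for $z\in R$ and $t\in[0,2]$. By taking $\ell$ large enough from the start, we may assume that
\begin{equation}\label{eq:gradient}
\|\nabla(l_c\circ\gamma_t)-n_c\|_2\le1/10\quad\text{on }R\,.
\end{equation}
In particular, $\min_c l_c\circ\gamma_t$ differs on $R$ by at most $2\sqrt2/10<1/2$ from
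\[
\min_c\ n_c\cdot\big((\xi,\eta)-c\big)=1-|\xi-\tfrac12|-|\eta-\tfrac12|\,.
\]
The latter function equals $1$ at the center of $S$ and is at most $-1/2$ on $\partial R$. So the convex set $Q:=\{\min_cl_c\ge0\}$ meets $\gamma_t(R)$ and avoids its boundary. Hence $Q\subset\gamma_t(R)$.

By \eqref{eq:sign}, the subset of $R$ where $\bar b>0$ consists of $S$ and of the four open unit squares that touch $S$ only at a corner. By \eqref{eq:gradient}, $l_c\circ\gamma_t$ is negative on the one that touches $S$ at $c$. Thus
\begin{equation}\label{eq:Q}
\gamma_t(\xi,\eta)\in Q\ \text{ and }\ \bar b(t,\xi,\eta)>0\quad\Longrightarrow\quad(\xi,\eta)\in S\,.
\end{equation}
On $S$, \eqref{eq:gradient} gives $l_c\circ\gamma_t\ge\frac9{10}(|\xi-c_1|+|\eta-c_2|)$. Since $\bar b$ is Lipschitz on $R$ and vanishes at every corner $c$, there exists $C'>0$ such that
\begin{equation}\label{eq:lipschitz}
\bar b\le C'\,l_c\circ\gamma_t\quad\text{on }S\,,\qquad c\in\{0,1\}^2\,.
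\end{equation}

\noindent(II) Define the real polynomials $k_c:=e^2\,l_c(p/e^2,q/e^2)$, and let $N:=\max\{C',2C/\delta\}$. We claim that
\begin{equation}\label{eq:real}
f_t=t(2-t)\max\Big\{0,\ \min\big\{g_0,\ Ne,\ N(1-e),\ Nw,\ \min_c Nk_c\big\}\Big\}\,.
\end{equation}
Suppose that the inner minimum is positive at some point of $\R^4$. Then $0<e<1$, $w>0$ and $(p/e^2,q/e^2)\in Q\subset\gamma_t(R)$, so Lemma \ref{lem:estimate} applies. As $g_0>0$, it gives $\bar b>0$. By \eqref{eq:Q} the point lies in the slice of $U$, and so $f_t>0$ there. Hence both sides of \eqref{eq:real} vanish wherever $f_t$ does.

Now suppose that $f_t>0$ at some point. Then the point lies in the slice of $U$ and $g_0>0$. Lemma \ref{lem:estimate} gives $|\nu|<\delta/2$, and thus $w\ge e^5\delta/2$. From \eqref{eq:estimate}, \eqref{eq:lipschitz} and $M/2\ge C$ we get
\[
g_0\le Ce^\ell\le\min\{Ne,Nw\}\,,\qquad g_0\le Ce^\ell(1-e)\le N(1-e)\,,\qquad g_0\le e^\ell\,\bar b\le Nk_c\,.
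\]
So the inner minimum equals $g_0$. This proves \eqref{eq:real}, which is a max-min representation of $f_t$ over $\R$.
\end{proof}

\subsection{Proof of Corollary \ref{coro:sep}}\label{proof:sep}
\begin{proof}
Let $n\ge5$, and view $f$ as a function on $\R^n$ that depends only on five coordinates. A max-min representation on $\R^n$ would restrict to one on $\R^5$, so there is none. Since $f$ has two pieces, Conjecture \ref{conj:sep} fails for $\R[x_1,\dots,x_n]$ by \cite[Proposition 1.5]{LMSS}.

Now let $A:=\Q[e,p,q,w]$ and $t=1$, so that $g=g_0$ is an element of $A$. Let $\alpha,\beta\in\Sper A$ be given by the points $z^+,z^-$ in \eqref{eq:points} with $0<e\ll\varepsilon\ll1$. That is, the sign of $h$ is the sign, for small $\varepsilon>0$, of the first coefficient in \eqref{eq:expansion} that is not identically zero in $\varepsilon$. It is zero if there is no such coefficient.

Let $J\subset A$ be the ideal of all $h$ such that $\bar h_m=0$ for every $m\le\ell$. Every element of $A$ is neutral at $t=1$. So every $h\notin J$ is either positive at both $\alpha$ and $\beta$, or negative at both. Therefore $\langle\alpha,\beta\rangle\subset J$. The component of degree $\ell$ of $g$ is $b$, and $\bar b\ne0$, so $g\notin\langle\alpha,\beta\rangle$.

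On the other hand, $f_1/g$ is continuous on $\{g\ne0\}$ with values in $\{0,1\}$. Thus $\{f_1>0\}$ is a semialgebraic set defined over $\Q$ that is open and closed in $\{g\ne0\}$. The associated constructible set is open and closed in $\Sper A\setminus\{g=0\}$; see \cite[Chapter 7]{BCR}. It contains $\alpha$ and not $\beta$, so these two points lie in different connected components.
\end{proof}

\section{Conclusion}

We have shown that the Pierce--Birkhoff conjecture already fails for functions with two pieces, in five variables over $\R$ and in four variables over $\Q$. The four-variable example becomes representable over $\R$, so representability depends on the field of coefficients.

The method needs a ground field over which all the nodes of the curve $b=0$ are conjugate. Over $\R$ this is the role of the fifth variable $t$. The method does not decide the Separation conjecture for $\R[x_1,\dots,x_n]$ with $n=3$ or $n=4$.

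\end{document}
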